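\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\lhf}{\mathbf{LH}\mathfrak F}

\title[Hamilton's theorem for all groups]{A short proof of Hamilton's theorem on finitary cohomology, valid for all groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hamilton proved that, for a group $G$ in Kropholler's class $\lhf$, the functors $H^n(G,-)$ commute with filtered colimits for all large $n$ if and only if $G\times\Z$ has an Eilenberg--Mac Lane space with finitely many $n$-cells for all large $n$. We give a short proof that uses only textbook homological algebra and topology. The proof works for every group, which answers a question of Hamilton and Kropholler.
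\end{abstract}

\maketitle

\section{Introduction}

A functor is \emph{finitary} if it commutes with filtered colimits. A space $X$ is \emph{dominated} by $W$ if there are maps $s\colon X\to W$ and $r\colon W\to X$ with $rs\simeq\id_X$. All Eilenberg--Mac Lane spaces are CW-complexes.

\begin{theorem}\label{main}
For every group $G$ the following are equivalent.
\begin{enumerate}
\item[(i)] $H^n(G,-)$ is finitary for all sufficiently large $n$.
\item[(ii)] There is a $K(G\times\Z,1)$ with finitely many $n$-cells for all sufficiently large $n$.
\item[(iii)] There is a $K(G,1)$ that is dominated by a CW-complex with finitely many $n$-cells for all sufficiently large $n$.
\end{enumerate}
Moreover, if $N\geq3$ and $H^n(G,-)$ is finitary for all $n\geq N$, then there is a $K(G\times\Z,1)$ with finitely many $n$-cells for every $n>N$.
\end{theorem}

\subsection*{Previous results}
Hamilton \cite[Theorem A]{Ham} proved the equivalence for groups in the class $\lhf$. He proved (ii)$\Rightarrow$(iii)$\Rightarrow$(i) for all groups, and asked whether (i)$\Rightarrow$(ii) also holds for all groups. Kropholler repeated the question in \cite[\S4.2]{Kro}.

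Hamilton's proof of (i)$\Rightarrow$(ii) uses complete cohomology, Benson's cofibrant modules, and a vanishing theorem that reduces problems about $\lhf$-groups to their finite subgroups. With these tools and an iterated colimit construction, he shows that a high syzygy of $\Z$ is a summand of a module built from projectives and modules induced from finite subgroups.

More recently, Kendall \cite{Ken} related finiteness conditions on Eilenberg--Mac Lane spaces to compactness in a stable module category, again under hypotheses on the group. In a single degree and over any ring, Breaz \cite{Bre} showed that $\operatorname{Ext}^1(M,-)$ commutes with directed unions exactly when $M$ is a summand of a module with a finitely generated first syzygy. I know of no earlier proof of Hamilton's theorem simpler than his, and of none that covers all groups.

\subsection*{What is new}
We replace the algebraic part of Hamilton's proof by two short steps.
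\begin{enumerate}
\item Condition (i), applied to one cocycle in each degree, gives a self-map of a free resolution of $\Z$ whose image in each high degree lies in a finitely generated submodule.
\item In the mapping torus of this self-map, all but finitely many basis elements in each high degree cancel.
\end{enumerate}
No complete cohomology, stable category or subgroup of $G$ appears. This is why the hypothesis $G\in\lhf$ can be dropped. The argument also gives the explicit range $n>N$, which is optimal (Section~\ref{remarks}).

\subsection*{Sources of the ideas}
Testing a finitary functor on the finitely generated submodules of a syzygy is a classical device; compare \cite{Bro,Str,Bre}. The use of a mapping torus is modelled on Mather's proof \cite{Mat} that the product of a finitely dominated space with a circle is homotopy finite; see \cite[\S2]{HQ} for the algebraic version, which follows Ranicki. The topological arguments in Section~\ref{top} are standard and close to Hamilton's. No result of these papers is used below. The background we need is in the textbooks \cite{BroBook,Hat}.

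\section{The two algebraic steps}

Throughout this section, $G$ is a group, $N\geq 3$, and $H^n(G,-)$ is finitary for all $n\geq N$. Fix a free resolution $(F,d)$ of $\Z$ over $\Z G$, with $F_n=0$ for $n<0$.

Call a module homomorphism \emph{small} if its image lies in a finitely generated submodule of its target. A composite of homomorphisms is small if any one of its factors is small.

\begin{lemma}\label{small}
There is a chain map $f\colon F\to F$ such that $f_0$ and $f_1$ are identity maps and $f_n$ is small for all $n\geq N$.
\end{lemma}

\begin{proof}
First fix $n\geq N$ and put $K=d(F_n)\subseteq F_{n-1}$. The map $d\colon F_n\to K$ is an $n$-cocycle with coefficients in $K$. The module $K$ is the directed union of the submodules $d(V)$, where $V$ runs over the finitely generated submodules of $F_n$. Since $H^n(G,-)$ is finitary, the class of this cocycle comes from $H^n(G,d(V))$ for one such $V$. In other words, there are homomorphisms $c\colon F_n\to d(V)$ and $u\colon F_{n-1}\to K$ with
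\[
d=c+ud\quad\text{on }F_n .
\]
Since $F_n$ is free, $c=dv$ for some $v\colon F_n\to V$. Set
\[
\phi^{(n)}_k=\id\quad(k<n-1),\qquad \phi^{(n)}_{n-1}=\id-u,\qquad \phi^{(n)}_n=v .
\]
These maps commute with $d$, because $du=0$ and $dv=(\id-u)d$. As $F$ is a free resolution, they extend to a chain map $\phi^{(n)}\colon F\to F$. This chain map is small in degree $n$ and is the identity in degrees below $n-1$.

Now let
\[
f=\cdots\circ\phi^{(N+2)}\circ\phi^{(N+1)}\circ\phi^{(N)} .
\]
In degrees at most $k$, every factor $\phi^{(n)}$ with $n>k+1$ is the identity, so $f$ is a well-defined chain map. It is the identity in degrees $0$ and $1$, since $N\geq3$. For $n\geq N$, the map $f_n$ has the small factor $\phi^{(n)}_n$.
\end{proof}

Write $\Gamma=G\times\Z$, and let $t$ generate the second factor. Put $\bar F=\Z[t,t^{-1}]\otimes_{\Z}F$, a complex of free $\Z\Gamma$-modules. Let $f\colon F\to F$ be any chain map with $f_0=\id$, and extend it $\Z\Gamma$-linearly to $\bar F$. Its \emph{mapping torus} $T(f)$ is the mapping cone of $1-tf\colon\bar F\to\bar F$:
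\[
T(f)_n=\bar F_n\oplus\bar F_{n-1},\qquad
\partial(x,y)=\bigl(dx+y-tf(y),\,-dy\bigr).
\]
The homology of $\bar F$ is $\Z[t,t^{-1}]$, concentrated in degree $0$. On it, $1-tf$ induces multiplication by $1-t$, which is injective with cokernel the trivial module $\Z$. By the long exact sequence of the cone, $T(f)$ is a free resolution of $\Z$ over $\Z\Gamma$.

\begin{lemma}\label{cancel}
There is a free resolution $P$ of $\Z$ over $\Z\Gamma$ that agrees with $T(\id)$ in degrees at most $2$ and has $P_n$ finitely generated for all $n>N$.
\end{lemma}

\begin{proof}
Let $T=T(f)$, with $f$ as in Lemma~\ref{small}. For $n\geq N$, the image of $f_n$ lies in the span of finitely many basis elements. Splitting the basis accordingly, we get free $\Z\Gamma$-modules $A_n$ and $B_n$ with
\[
\bar F_n=A_n\oplus B_n,\qquad f(\bar F_n)\subseteq A_n,
\]
and $A_n$ finitely generated. For $n<N$, put $A_n=\bar F_n$ and $B_n=0$.

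Let $D_{n+1}=0\oplus B_n\subseteq T_{n+1}$. For $b\in B_n$ we have
\[
\partial(0,b)=(b,0)-\bigl(tf(b),\,db\bigr),
\qquad\text{where }\bigl(tf(b),\,db\bigr)\in A_n\oplus\bar F_{n-1}.
\]
Thus $\partial$ maps $D_{n+1}$ isomorphically onto a complement of $A_n\oplus\bar F_{n-1}$ in $T_n$. Therefore
\[
T_n=\partial D_{n+1}\oplus D_n\oplus(A_n\oplus A_{n-1}).
\]
The modules $E_n=\partial D_{n+1}\oplus D_n$ form a subcomplex $E$ of $T$. It is exact, because $\partial$ is injective on each $D_n$. So $P=T/E$ is again a resolution of $\Z$. Its terms $P_n\cong A_n\oplus A_{n-1}$ are free, and are finitely generated for $n>N$.

In degrees at most $2$ we have $E=0$, and the differential of $T$ involves only the components $f_0$ and $f_1$ of $f$. These are identity maps, so $P$ agrees with $T(\id)$ in those degrees.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{top}

We write $\widetilde X$ for the universal cover of $X$, and $C_*$ for cellular chains.

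\subsection*{(i)$\Rightarrow$(ii), with the stated range}
Let $N\geq3$ be such that $H^n(G,-)$ is finitary for all $n\geq N$. Let $X$ be a $K(G,1)$, take $F=C_*(\widetilde X)$, and let $P$ be the resolution given by Lemma~\ref{cancel}. We realize $P$ by attaching cells. Precisely, we construct connected CW-complexes $Y^2\subseteq Y^3\subseteq\cdots$ such that $Y^n$ has dimension at most $n$, has fundamental group $\Gamma$, and satisfies $C_*(\widetilde{Y^n})=P_{\leq n}$.

Give $S^1$ one vertex and one edge. Then $C_*(\R)$ is the complex $\Z[t,t^{-1}]\xrightarrow{1-t}\Z[t,t^{-1}]$, and so
\[
C_*(\R\times\widetilde X)=C_*(\R)\otimes_{\Z} F=T(\id).
\]
We may therefore take $Y^2$ to be the $2$-skeleton of $S^1\times X$.

Suppose that $Y^n$ has been constructed, with $n\geq2$. Its universal cover has zero reduced homology below degree $n$, so the Hurewicz theorem gives
\[
\pi_n(Y^n)\cong H_n(\widetilde{Y^n})=\ker(P_n\to P_{n-1})=\partial P_{n+1}.
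\]
For each basis element $e$ of $P_{n+1}$, attach an $(n+1)$-cell to $Y^n$ along a map representing $\partial e$. This does not change the fundamental group. In the universal cover it adds a free $\Gamma$-orbit of cells, one of which has boundary $\partial e$. The result is the required $Y^{n+1}$.

The union $Y=\bigcup_nY^n$ has fundamental group $\Gamma$, and $C_*(\widetilde Y)=P$. Thus $\widetilde Y$ is simply connected and acyclic, hence contractible by the theorems of Hurewicz and Whitehead. So $Y$ is a $K(G\times\Z,1)$, and it has finitely many $n$-cells for every $n>N$.

\subsection*{(ii)$\Rightarrow$(iii)}
Any $K(G,1)$, say $X$, is a retract of $X\times S^1$. By the homotopy uniqueness of Eilenberg--Mac Lane spaces, $X\times S^1$ is homotopy equivalent to the complex in (ii). That complex therefore dominates $X$.

\subsection*{(iii)$\Rightarrow$(i)}
Let $X$ be a $K(G,1)$, and let $W$ have finitely many $n$-cells for all large $n$. Let $s\colon X\to W$ and $r\colon W\to X$ satisfy $rs\simeq\id_X$. We may take $r$ and $s$ to be cellular. Pull back the universal covering $p\colon\widetilde X\to X$ along $r$ to obtain
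\[
\widehat W=\{(w,x)\in W\times\widetilde X: r(w)=p(x)\}.
\]
This covering space of $W$ has one free $G$-orbit of cells for each cell of $W$.

A homotopy from $\id_X$ to $rs$ lifts to a $G$-homotopy from $\id_{\widetilde X}$ to a map $q$ with $pq=rsp$. The map $q$ is the composite of the cellular $G$-maps
\[
\widetilde X\to\widehat W,\quad x\mapsto(sp(x),q(x)),
\qquad\text{and}\qquad
\widehat W\to\widetilde X,\quad (w,x)\mapsto x .
\]
Hence $H^n(G,-)$ is a natural retract of the functor
\[
h^n(M)=H^n\bigl(\Hom_{\Z G}(C_*(\widehat W),M)\bigr).
\]
For large $n$, the modules $C_k(\widehat W)$ with $k=n-1,n,n+1$ are free of finite rank, so the three functors $\Hom_{\Z G}(C_k(\widehat W),-)$ are finitary. Since filtered colimits are exact, $h^n$ is finitary. A retract of a finitary functor is finitary, because a retract of an isomorphism is an isomorphism. This proves (i) and completes the proof of Theorem~\ref{main}.\qed

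\section{Remarks}\label{remarks}

\subsection*{The range $n>N$ is optimal}
For $N\geq3$, let $G$ be the free product of infinitely many copies of $\Z^{N-1}$. A wedge of $(N-1)$-dimensional tori is a $K(G,1)$, so $H^n(G,-)=0$ for all $n\geq N$. But $H_N(G\times\Z,\Z)\cong H_{N-1}(G,\Z)$ has infinite rank. Hence every $K(G\times\Z,1)$ has infinitely many $N$-cells.

\subsection*{The factor $\Z$}
Kropholler \cite[\S4.2]{Kro} also asks whether $G\times\Z$ can be replaced by $G$ in (ii). That question is not part of Hamilton's theorem, and we do not answer it here.

\end{document}
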